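# OPTIMAL CIRCULAR DESIGNS FOR TOTAL EFFECTS WITHOUT NEIGHBOR BALANCE

Claude

*Autonomous unpublished manuscript*

Circular neighbor-balanced designs are known to be universally optimal for total effects when self neighbors are forbidden. We sharpen this result for neighbor effects of any range. We find which self neighbors need to be forbidden, and we replace neighbor balance by a necessary and sufficient condition. For fixed block size and all large numbers of treatments, we determine every number of blocks for which there is an optimal design with completely symmetric information matrix. This number can be smaller than neighbor balance requires, by a factor proportional to the block size. Then we prove existence theorems for exact designs that are optimal among all circular designs, and solve the continuous two-sided problem when only adjacent self neighbors are forbidden.

**1. Introduction.** In field trials and cross-over trials, a treatment often acts on the plots or periods close to the one that receives it. When one treatment is to be selected for later use on its own, what matters is its total effect, the sum of its direct and neighbor effects. Bailey and Druilhet (2004), referred to below as BD, proved the universal optimality of circular neighbor-balanced designs for these effects. Their Theorem 6, for one-sided effects, excludes competitors with a treatment next to itself. Their Theorem 7, for two-sided effects, also excludes self neighbors at distance 2. With $t$ treatments in blocks of size $k$, both theorems need the number of blocks to be a multiple of $t(t-1)/k$.

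Ai, Ge and Chan (2007) extended this to neighbor effects of any range, among binary designs. Ai, Yu and He (2009) allowed correlated errors. Without restriction on self neighbors, optimal continuous designs were found by BD for one-sided effects, and by Druilhet and Tinsson (2012) and Kong, Zhang and Zheng (2022) for two-sided effects. The last paper characterizes them by linear equations, following Kushner (1997). Its symmetric exact designs need a multiple of $t(t-1)$ blocks, and other sizes are treated by integer programming. For direct effects, Bailey, Cameron, Filipiak, Kunert and Markiewicz (2017) study optimal designs with a weakened form of neighbor balance.

Our main question is for which sizes exact optimal designs exist. Suppose that each response depends on $m$ consecutive plots. In Section 4 we show that only self neighbors at distances less than $m(k-m)/k$ need be excluded, and that this is sharp. For large $t$ we then find all the optimal designs with completely symmetric information matrix, and all their sizes. For $k\ge 2m$ they can have $mt(t-1)/\{k(k-m)\}$ blocks, which is fewer than neighbor balance requires by the factor $(k-m)/m$.

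In Section 5 we admit self neighbors. Some of the resulting designs are optimal among all circular designs, have fewer blocks than any neighbor-balanced design, and carry nearly twice as much information per block.

The existence proofs use Wilson's theory of graph decompositions, and we do not obtain an explicit lower bound on $t$. In the unrestricted class we compute the divisibility conditions only for $m=2$.

**2. The designs and the models.** We denote by $\Omega_{(t,b,k)}$ the set of circular designs for $t$ treatments in $b$ blocks of $k$ inner plots, where $k\le t$. Border plots repeat the treatments at the other end of the block, so plot numbers may be read modulo $k$. Plot $j$ of block $i$ receives treatment $d(i,j)$. Responses are uncorrelated with equal variance, and

$$(\mathcal M)\qquad \mathbb E(Y_{i,j})=\beta_i+\sum_{a=1}^m\tau^{(a)}_{d(i,j+a-a_0)},$$

where $2\le m<k$ and $1\le a_0\le m$. The vector $\tau^{(a_0)}$ contains the direct effects, and $\phi=\sum_a\tau^{(a)}$ contains the total effects. We write $C_d$ for the information matrix for $\phi$. The one-sided model $(\mathcal M1)$ of BD has $m=2$, and their two-sided model $(\mathcal M2)$ has $m=3$.

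Let $S_h(x,y)$ count the plots $(i,j)$ with $d(i,j)=x$ and $d(i,j+h)=y$. Thus $S_{h+k}=S_h$ and $S_{-h}=S_h'$. The concurrence matrix is $\Lambda=S_0+\dots+S_{k-1}$.

DEFINITION 1. A design has a *self neighbor at distance* $h$, where $1\le h\le k/2$, if $\operatorname{tr}S_h>0$. It is *binary* if it has none. The class $\Omega^{(g)}$ consists of the designs in $\Omega_{(t,b,k)}$ with none at any distance $h\le g$.

DEFINITION 2. A *circular neighbor-balanced design* (CNBD) is a binary design with equal concurrences in which $S_1=\dots=S_{m-1}=\ell(J_t-I_t)$ for some integer $\ell$.

DEFINITION 3. A design is *Kiefer optimal* in a class if $C_d$ is nonzero, is completely symmetric, and has maximal trace in that class.

A Kiefer optimal design is universally optimal [Kiefer (1975)], and this is the property proved in BD. Our nonexistence statements concern this property.

**3. Some technical tools.** Put $Q_t=I_t-t^{-1}J_t$. Let $\operatorname{pr}_{(A)}$ be the projector onto the column space of $A$, and $\operatorname{pr}^\perp_{(A)}=I-\operatorname{pr}_{(A)}$. Let $B$ and $T_a$ be the incidence matrices of $\beta$ and $\tau^{(a)}$. For real weights $w_1,\dots,w_m$ with sum 1, put

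$$X_w=\sum_aw_aT_a,\qquad Z=(T_1-T_2|\cdots|T_{m-1}-T_m),\qquad U_d(w)=X_w'\operatorname{pr}^\perp_{(B)}X_w.$$

The matrix $U_d(w)$ has zero row sums. It is the sum of the matrices $U_s(w)$ of the treatment sequences $s$ in the blocks. Put $q_s(w)=\operatorname{tr}U_s(w)$. We omit $w$ when all the weights equal $1/m$. A design is *symmetric* if it is invariant under relabelling of the treatments. The first lemma is the form taken here by the method of Kushner (1997) and Kunert and Martin (2000).

LEMMA 1. *For every $w$,*

$$(1)\qquad C_d=U_d(w)-X_w'\operatorname{pr}_{(Z)}X_w .$$

*Thus $C_d\le U_d(w)$, with equality if and only if $X_w'Z=0$. Moreover,*

$$(2)\qquad X'(T_a-T_{a+1})=(S_{a-m}-S_a)/m\qquad(1\le a<m).$$

*If $d$ is symmetric, then $C_d$ is completely symmetric with trace $\min_w\operatorname{tr}U_d(w)$.*

PROOF. The vectors $\tau^{(a)}-w_a\phi$ sum to zero, so the model is $\mathbb E(Y)=B\beta+X_w\phi+Z\nu$ with $\nu$ free. Circularity gives $B'Z=0$, and (1) follows. Equation (2) follows from $T_e'T_a=S_{a-e}$.

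If $d$ is symmetric, each matrix $X_w'(T_a-T_{a+1})$ is completely symmetric with zero row sums, so it vanishes when its trace does. This trace is half a directional derivative of $\operatorname{tr}U_d(w)$, so it vanishes at a minimum. □

LEMMA 2. *Let $d_0$ be a design with $X'Z=0$. Let $e$ be a design whose rows of $Z$ lie in the row space of the matrix $Z$ of $d_0$. If $d$ consists of $e$ and $n$ copies of $d_0$, then $\operatorname{tr}(U_d-C_d)=O(1/n)$.*

PROOF. The matrix $X'Z$ of $d$ does not depend on $n$. The matrix $Z'Z$ of $d$ is at least $n$ times that of $d_0$, and has the same range. Now use (1). □

The next lemma shows that, with many treatments, a Kiefer optimal design attains the bound $U_d$ exactly. Its proof is in the Appendix.

LEMMA 3. *Let $\mathcal S$ be a set of sequences closed under relabelling, and put $\bar q=\max_{s\in\mathcal S}q_s$. Assume that:*

(a) *some design $d_0$ on $k$ treatments has $X'Z=0$, and all its blocks are in $\mathcal S$ with $q_s=\bar q$;*

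(b) *if $s\in\mathcal S$ and $q_s=\bar q$, then each treatment in $s$ has a positive diagonal entry in $U_s$.*

*Then there is $t_0$, independent of $b$, with the following property. For $t\ge t_0$, every design that is Kiefer optimal among those with blocks in $\mathcal S$ has $X'Z=0$ and has $q_s=\bar q$ in every block.*

We use the following form of Wilson's decomposition theorem.

PROPOSITION 4 [Wilson (1976); Lamken and Wilson (2000), Theorem 1.2 with one color]. *Take a finite family of simple graphs, each with at least one edge. Let $\alpha$ be the greatest common divisor of all their vertex degrees, and $\beta$ that of their numbers of edges. For all large $t$ with $\alpha\mid t-1$ and $\beta\mid\binom t2$, the complete graph $K_t$ decomposes into copies of graphs in the family.*

Our optimality conditions do not prescribe how each pair of treatments occurs, so we need a more flexible version. Let $\Sigma$ be a finite set of colors with an involution $*$, which also acts on $\mathbb Z^\Sigma$. A *pattern* $P$ is a finite set of at least two points, with a color $P(x,y)$ on each ordered pair of distinct points, such that $P(y,x)=P(x,y)^*$. The *degree vector* of $x$ counts the colors $P(x,y)$ as $y$ varies. We write $e_P$ for the sum of the degree vectors.

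Let $\mathcal P$ be a finite family of patterns that uses every color. Let $\mathcal B$ be a finite, nonempty, $*$-invariant set of nonnegative vectors in $\mathbb Z^\Sigma$. Given a collection of copies of patterns in a set of $t$ points, the *color vector* of an ordered pair counts the colors that it receives. The collection is a *system* if every color vector is in $\mathcal B$. We denote by $\langle\mathcal B\rangle_n$ the set of integer combinations of members of $\mathcal B$ whose coefficients sum to $n$.

PROPOSITION 5. *Assume that*

(C1) *some combination of all the $e_P$ with positive coefficients equals a combination of all the members of $\mathcal B$ with positive coefficients.*

*Then, for all large $t$, there is a system on $t$ points if and only if*

(C2) *some vector in $\langle\mathcal B\rangle_{t-1}$ is an integer combination of degree vectors, and*

(C3) *for some $f\in\langle\mathcal B\rangle_{t(t-1)/2}$, the vector $f+f^*$ is an integer combination of the $e_P$.*

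The proof, given in the Appendix, follows the strategy of Wilson (1974, 1976) and Lamken and Wilson (2000). Draganova, Mutoh and Wilson (2008) give a closely related theorem.

**4. Optimality among designs with no close self neighbors.** In this section we identify the competitors, the optimal designs and their sizes. Put

$$u=k-m,\qquad h_0=\frac{mu}{k},\qquad c=\frac{bku}{t(t-1)},$$

and let $\mu$ be the integer with $1\le\mu\le u$ and $\mu\equiv m\pmod u$. Note that $\mu=m$ if $k\ge2m$.

DEFINITION 4. A binary design is *compensated* if, for all treatments $x\ne y$,

$$(3)\qquad S_h(x,y)=S_{h-m}(x,y)\quad(1\le h<m),\qquad m\Lambda(x,y)-k\sum_{h=1}^{m-1}S_h(x,y)=c .$$

Thus two treatments may be neighbors more often than others, provided that they also concur more often. Every CNBD is compensated, with $c=\ell u$.

THEOREM 6. *Consider model $(\mathcal M)$.*

(i) *If $d$ has no self neighbor at any distance $h<h_0$, then $\operatorname{tr}C_d\le bu/m$.*

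(ii) *A binary design has $C_d=bu\{m(t-1)\}^{-1}Q_t$ if and only if it is compensated. It is then Kiefer optimal among all the designs in* (i).

(iii) *If $1\le h<h_0$ and $b\ge b_0(k)$, then some design whose only self neighbors are at distance $h$ has $\operatorname{tr}C_d>bu/m$.*

THEOREM 7. *There is $t_0=t_0(k)$ such that, for all $t\ge t_0$, all $b$ and all $g\ge\lfloor h_0\rfloor$, the Kiefer optimal designs in $\Omega^{(g)}$ are precisely the compensated designs. They exist if and only if*

(i) *$r=bk/t$ and $c$ are integers, and*

(ii) *$\mu$ divides $c+uA$ for some integer $A$ with $0\le A\le(\mu-1)c/u$.*

The choice $g=m-1$ gives the classes in Theorems 6 and 7 of BD.

PROOF OF THEOREM 6. For $0\le h<k$ put $\omega_h=(m-h)_++(m-k+h)_+$. Since $T_e'T_a=S_{a-e}$, and $T_e'\operatorname{pr}_{(B)}T_a=\Lambda/k$ by circularity, we have

$$(4)\qquad U_d=\frac1{m^2}\sum_{|h|<m}(m-|h|)S_h-\frac{\Lambda}{k},\qquad \operatorname{tr}U_d=\frac{bu}m+\sum_{h=1}^{k-1}\Big(\frac{\omega_h}{m^2}-\frac1k\Big)\operatorname{tr}S_h .$$

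The terms $h$ and $k-h$ in the last sum are equal. For $h\le k/2$, the number $k\omega_h-m^2$ has the sign of $h_0-h$. Indeed, it equals $k(h_0-h)$ if $h\le\min(m,u)$. Otherwise $h>h_0$ and it equals $-m^2$ or $-u^2$. With Lemma 1 this proves (i).

A binary design has $\operatorname{tr}U_d=bu/m$. By Lemma 1, $C_d$ has this trace if and only if the first equations in (3) hold. In that case (4) becomes

$$mk\,C_d=k(S_0+\dots+S_{m-1})-m\Lambda .$$

The row sums are zero, so $C_d$ has the stated form if and only if the off-diagonal entries on the right all equal $-c$. This proves (ii).

For (iii), let $d_0$ consist of all the orderings of $k$ treatments. It has $X'Z=0$. Its matrix $Z'Z$ is a positive multiple of $D\otimes Q_k$, where $D$ is the nonsingular tridiagonal matrix with 2 on the diagonal and $-1$ beside it. Hence its row space contains the rows of $Z$ of every block on these treatments.

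Take one such block with a single repetition, at distance $h$, and complete it to $b$ blocks by going through $d_0$ repeatedly. By (4) and Lemma 2,

$$\operatorname{tr}C_d=bu/m+2(\omega_h/m^2-1/k)-O(1/b),$$

and the middle term is positive. □

PROOF OF THEOREM 7. By (4), the sequences allowed in $\Omega^{(g)}$ that maximize $q_s$ are the binary ones. Each of their treatments has diagonal entry $1/m-1/k>0$. So Lemma 3, with the design $d_0$ above, and Theorem 6(ii) give the first assertion.

We next rewrite (3). For $x\ne y$ put $z_h=S_h(x,y)$, for $1\le h<k$. The first equations say that $z$ has period $u$. For such a vector put

$$F(z)=z_1+\dots+z_u,\qquad A(z)=z_1+\dots+z_{\mu-1}.$$

Write $k=nu+\mu$. Then $\Lambda(x,y)=nF+A$ and $z_1+\dots+z_{m-1}=\Lambda(x,y)-F$. The last equation in (3) therefore becomes

$$(5)\qquad \mu F-uA=c .$$

In a compensated design $c$ is an integer. The diagonal of $C_d$ shows that the design is equireplicate, so $r$ is an integer. The mean of each $z_h$ over all pairs is $c/u$, so some pair has $A\le\bar A$, where $\bar A=(\mu-1)c/u$. Hence (i) and (ii) are necessary.

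Conversely, assume (i) and (ii), and fix $c$ for the moment. We apply Proposition 5 with colors $1,\dots,k-1$ and $h^*=k-h$. There is one pattern, $\mathbb Z_k$, with color $h$ on each pair $(j,j+h)$. Its degree vectors all equal the vector $\mathbf 1$ of ones. On periodic vectors, $*$ acts by $h\mapsto\mu-h$ modulo $u$, so it preserves $A$ and $F$.

Call an integer $A\ge0$ *admissible* if $\mu\mid c+uA$. By (ii), the least admissible value is at most $\bar A$. If it equals $\bar A$, let $\mathcal B$ consist of the nonnegative periodic integer solutions of (5) with $A=\bar A$. Otherwise $\mu\ge2$, and we take all such solutions with $A\le\bar A+\mu$. These include values of $A$ on both sides of $\bar A$.

In each case we can give positive weights to the values of $A$ so that their mean is $\bar A$. Spread each weight evenly over the corresponding vectors. The resulting mean vector is constant on $\{1,\dots,\mu-1\}$ and on $\{\mu,\dots,u\}$, and has $A=\bar A$ and $F=c$. So it is $(c/u)\mathbf 1$, which proves (C1).

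By (5), every vector in $\mathcal B$ has $F>A$. If $\mu\ge2$, some vector in $\mathcal B$ has $A>0$. So the differences of members of $\mathcal B$ include every transfer of one unit within either of the two index sets above. In the second case they also include a step between consecutive admissible values of $A$. It follows that $\langle\mathcal B\rangle_j$ contains every periodic integer vector with $F=jc$ and $A=j\bar A$. The vector $r\mathbf 1$ now gives (C2), because $ru=(t-1)c$.

For (C3), we need a periodic integer vector $f$ with $f+f^*=bk\mathbf 1$. Such a vector automatically has $F=\binom t2c$ and $A=\binom t2\bar A$. It exists unless $bk$ is odd and $*$ fixes a residue modulo $u$. A fixed residue requires $u$ odd, or $u$ and $\mu$ both even. In the first case $bk$ is even because $bku=ct(t-1)$. In the second case $k$ is even. So (C3) holds.

Proposition 5 gives a compensated design for large $t$. Summing (5) over all pairs shows that it has $b$ blocks.

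It remains to make $t_0$ independent of $c$. For $c\ge u$, condition (ii) says only that $\gcd(\mu,u)\mid c$. The value $c=ku$ satisfies both conditions for every $t$. If $c>ku+u$ satisfies them, then so does $c-ku$. A union of compensated designs is compensated, so only the finitely many values $c\le ku+u$ need Proposition 5. □

EXAMPLE. Under $(\mathcal M2)$ we have $h_0=3-9/k$. So the exclusion of distance 2 in Theorem 7 of BD is unnecessary for $k\le9$, and cannot be dropped for any $k\ge10$.

The value $c=\mu$ always satisfies (ii). For large $t\equiv1\pmod{ku}$ there are therefore optimal designs with the following numbers of blocks:

$$\frac{2t(t-1)}{k(k-2)}\ \text{ under }(\mathcal M1)\ (k\ge4),\qquad \frac{3t(t-1)}{k(k-3)}\ \text{ under }(\mathcal M2)\ (k\ge6).$$

A CNBD needs at least $t(t-1)/k$ blocks.

REMARK. Some lower bound on $t$ is needed. For $m=2$ and $(t,b,k)=(6,10,3)$, both conditions hold. But a compensated design would be a Mendelsohn triple system of order 6, and there is none [Mendelsohn (1971)].

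**5. Optimality when self neighbors are allowed.** We first remove every restriction on the competitors. Then we return to the case of $(\mathcal M2)$ left open by the example above.

5.1. *Exact designs that attain the continuous bound.* Put $q^*=\min_w\max_sq_s(w)$, where $s$ ranges over all sequences. By Lemma 1, every design has $\operatorname{tr}C_d\le bq^*$. By the minimax theorem, $q^*$ is the trace per block of an optimal continuous design, in which the sequences may have arbitrary real proportions.

We call an exact design *fully efficient* if $C_d=bq^*(t-1)^{-1}Q_t$. It is then Kiefer optimal in the whole of $\Omega_{(t,b,k)}$. By Lemma 1, such designs exist if and only if some optimal continuous design has rational proportions.

THEOREM 8. *Fix $m$ and $k$, and suppose that some design is fully efficient. Then there are positive rationals $g_1,g_2,g_3$ such that every fully efficient design satisfies*

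$$(6)\qquad \frac b{t(t-1)}\in g_1\mathbb Z,\qquad \frac bt\in g_2\mathbb Z,\qquad b\in g_3\mathbb Z .$$

*There are constants $t_0$ and $c_0$ such that* (6) *is also sufficient for existence whenever $t\ge t_0$ and $b\ge c_0t(t-1)$.*

PROOF. Let $\mathcal P$ be the finite set of sequences, up to relabelling, that occur in fully efficient designs, and let $w$ be a minimax point. By Lemma 1, a design is fully efficient if and only if its blocks are in $\mathcal P$, $X_w'Z=0$ and $U_d(w)=bq^*(t-1)^{-1}Q_t$. Also $q_P(w)=q^*$ for all $P\in\mathcal P$.

Pooling finitely many such designs gives positive rationals $\pi_P$, with sum 1, such that $w$ minimizes $\sum\pi_Pq_P(w)$. This quadratic has rational coefficients, so it has a rational minimizer. Any two minimizers give the same $X_w$ on each $P$. We may therefore take $w$ to be rational.

Regard each $P$ as a pattern whose points are its treatments, with a separate color for each ordered pair. Define a linear map $\Phi$ on $\mathbb Q^\Sigma$ as follows. On the color of $(x,y)$ in $P$, it lists the $(x,y)$ and $(y,x)$ entries of the matrices $X_w'(T_a-T_{a+1})$ of that block, followed by the $(x,y)$ entry of $-U_P(w)$.

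All these matrices have zero row sums. So a design with blocks in $\mathcal P$ is fully efficient if and only if every color vector $z$ satisfies $\Phi(z)=\rho\theta$, where

$$\rho=b/\{t(t-1)\},\qquad\theta=(0,\dots,0,q^*).$$

The vector $p=\sum\pi_Pe_P$ is positive and $*$-invariant. Since $w$ is a minimizer, $\Phi(p)=\theta$.

Define $g_1\mathbb Z$, $g_2\mathbb Z$ and $g_3\mathbb Z$ to be the sets of rationals $j$ such that $j\theta$ equals, respectively:

1. $\Phi(z)$ for some $z\in\mathbb Z^\Sigma$;
2. $\Phi(z)$ for some integer combination $z$ of degree vectors;
3. $2\Phi(f)$ for some $f\in\mathbb Z^\Sigma$ such that $f+f^*$ is an integer combination of the $e_P$.

These are discrete groups, and multiples of $p$ show that they are nonzero. To see that (6) is necessary, take the color vector of one pair, the sum over the pairs $(x,y)$ with $x$ fixed, and the sum over the pairs with $x<y$.

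Now let $\rho\in g_1\mathbb Z$. Let $\mathcal B$ be the set of integer solutions of $\Phi(z)=\rho\theta$ within distance $R$ of $\rho p$. If the constant $R$ is large enough, their differences generate the integer kernel of $\Phi$, and $\rho p$ is in the relative interior of their convex hull. For $\rho\ge c_0$, with $c_0$ large enough, they are nonnegative. Then (C1) holds, and (C2) and (C3) are the last two conditions in (6). Proposition 5 gives the design for large $t$, and summing the last coordinate of $\Phi$ over all pairs shows that it has $b$ blocks.

Finally, fix $\rho_1\ge c_0$ that is an integer multiple of $g_1$, $g_2$ and $g_3$. It satisfies (6) for every $t$, and subtracting it from $\rho$ preserves (6). By taking unions of designs, we need only the finitely many $\rho\in g_1\mathbb Z$ between $c_0$ and $c_0+\rho_1$. □

5.2. *Explicit conditions under model $(\mathcal M1)$.* For $m=2$ each $q_s(w)$ is convex and symmetric in $w_1,w_2$, so equal weights are minimax. By (4), a sequence with $v$ changes of treatment and replications $n_x$ has

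$$q_s=k-v/2-\sum n_x^2/k.$$

As in Proposition 9 of BD, the maximizers have each treatment in one run, and the runs may be put in any order. Let $\mathcal T$ be the set of these sequences.

NOTATION 1. Let $\delta_1$ be the greatest common divisor of $k$ and all the numbers $2nn'$, where $n$ and $n'$ are the lengths of two different runs of a sequence in $\mathcal T$. As an exception, put $\delta_1=10$ if $k=6$. Let $\delta_2$ be the greatest common divisor of the numbers $2n(k-n)-k$ over all run lengths $n$ in $\mathcal T$. Put $\tilde c=2kq^*b/\{t(t-1)\}$.

THEOREM 9. *Let $m=2$ and $t\ge t_0(k)$. A design is Kiefer optimal in $\Omega_{(t,b,k)}$ if and only if it is fully efficient. Moreover:*

(i) *If such a design exists, then $\tilde c\in\delta_1\mathbb Z$ and $\tilde c(t-1)\in\delta_2\mathbb Z$, and $b$ is even unless some sequence in $\mathcal T$ has an even number of runs. These conditions are sufficient when $b\ge c_0(k)\,t(t-1)$.*

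(ii) *Let $k=2n^2$ with $n\ge2$, and put $v=2n$. For every $b$, such a design exists if and only if $bv/t$ and $bv(v-2)/\{t(t-1)\}$ are integers.*

PROOF. A run of length $n$ has diagonal entry $\{2n(k-n)-k\}/(2k)>0$ in $U_s$. A sequence and its reverse together have $X'Z=0$. So Lemma 3 gives the first assertion. The symmetric design generated by any sequence in $\mathcal T$ is fully efficient, so $\mathcal P=\mathcal T$.

Consider an ordered pair of runs of lengths $n$ and $n'$. Let $\varepsilon$ indicate that the second immediately follows the first, and $\varepsilon'$ that it immediately precedes the first. By (2) and (4), we may replace $\Phi$ by the equivalent map

$$\big(\varepsilon-\varepsilon',\ 2nn'-k(\varepsilon+\varepsilon')/2\big),$$

for which the target value is $(0,\tilde c)$.

For $k\ge7$, four nearly equal runs give a larger $q_s$ than two or three runs. Any two runs can therefore be made adjacent or not. So the image of $\mathbb Z^\Sigma$ is generated by $(\pm1,-k/2)$ and the vectors $(0,2nn')$, and it meets the second axis in $\delta_1\mathbb Z$. The same intersection is found by inspection for $k\le6$. There the run lengths are $(1,1,1)$ for $k=3$; $(1,1,1,1)$, $(1,1,2)$ or $(2,2)$ for $k=4$; $(1,2,2)$ for $k=5$; and $(2,2,2)$ for $k=6$.

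The degree vector of a run of length $n$ has image $(0,2n(k-n)-k)$. This identifies the first two conditions in (6).

A fully efficient design has $S_1$ symmetric, so its total number of runs is even. This gives the parity condition. Conversely, under that condition choose $b$ sequences of $\mathcal T$ with an even total number of runs. Let $f$ count the colors of one orientation of each pair in these sequences. Its image has second coordinate $\binom t2\tilde c$ and an even first coordinate.

Some color $\sigma$ has $\varepsilon-\varepsilon'=1$. Adding a multiple of $\sigma-\sigma^*$ to $f$ makes the first coordinate zero and does not change $f+f^*$. Hence $b\in g_3\mathbb Z$, and Theorem 8 gives (i).

If $k=2n^2$, the inequality $v'/2+k/v'\ge2n$ shows that the sequences in $\mathcal T$ consist of $v=2n$ runs of length $n$. Then $\delta_1=k$, $\delta_2=k(v-2)$ and $\tilde c=kj$, where $j=bv(v-2)/\{t(t-1)\}$. So the conditions in (ii) are those in (i), and only finitely many $j$ remain to be treated.

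For each of these, use three colors: follows, precedes, and neither. The design is fully efficient when all its color vectors lie in

$$\mathcal B=\{(i,i,j-i):0\le i\le j\}.$$

The degree vector is $(1,1,v-3)$. Condition (C1) holds because $0<j/(v-2)<j$. Multiplying the degree vector by $bv/t$ gives (C2), and multiplying it by $bv/2$ gives (C3). □

EXAMPLE. In (ii), the value $j=1$ gives $t(t-1)/\{2k-2\sqrt{2k}\}$ blocks. This is fewer than any CNBD has as soon as $n\ge3$. The information per block is $2(k-\sqrt{2k})/(k-2)$ times that of a CNBD.

Such designs can also exist for small $t$. For $t=b=9$ and $k=8$, develop the block

$$(0,0,1,1,4,4,3,3)$$

modulo 9. Treatments that differ by $\pm1$ or $\pm3$ have color vector $(1,1,0)$, and the others have $(0,0,1)$. The design is thus optimal among all circular designs, with $C_d=\frac92Q_9$. A CNBD of the same size has $C_d=\frac{27}8Q_9$.

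5.3. *Designs with no adjacent self neighbors under model $(\mathcal M2)$.* By Theorem 6, neighbor balance ceases to be optimal in $\Omega^{(1)}$ when $k\ge10$. We now find what replaces it.

NOTATION 2. Let $V=\{3,4,\dots,k\}$ if $k$ is odd, and $V=\{4,6,\dots,k\}$ if $k$ is even. Let $N_k(v)$ be the least sum of squares of $v$ positive integers with sum $k$. Let $\bar N$ interpolate $N_k$ linearly between consecutive points of $V$.

The map $j\mapsto j+2$ has one cycle on the plots if $k$ is odd, and two if $k$ is even. For $v\in V$, cut the single cycle into $v$ arcs, or each of the two cycles into $v/2$ arcs, with lengths as equal as possible. Giving each arc its own treatment defines a sequence $s_v$. For example, for $k=12$,

$$s_6=(a,b,a,b,c,d,c,d,e,f,e,f).$$

THEOREM 10. *Let $m=3$. Every design in $\Omega^{(1)}$ has $\operatorname{tr}C_d\le bq^\circ$, where*

$$q^\circ=\max_{\min V\le v\le k}\Big\{\frac{k(2k-v)}{4k-v}-\frac{\bar N(v)}k\Big\}.$$

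*Let $v^*$ attain this maximum. Take the symmetric continuous design that mixes $s_v$ for at most two consecutive values in $V$, with mean $v^*$. It attains the bound, and so is universally optimal in this class.*

The proof is in the Appendix. Table 1 gives the efficiency $(k-3)/(3q^\circ)$ of a CNBD in this class. Taking $v$ of order $\sqrt k$ shows that $q^\circ/k\to1/2$, so the efficiency tends to $2/3$.

TABLE 1

| $k$ | $\le9$ | 10 | 11 | 12 | 20 | 30 |
|---|---|---|---|---|---|---|
| $v^*$ | $k$ | 8.38 | 7.52 | 6.43 | 10 | 14 |
| Efficiency | 1 | 0.993 | 0.976 | 0.954 | 0.862 | 0.832 |

## APPENDIX

PROOF OF LEMMA 3. The constants below do not depend on $t$ or $b$. Let $d$ be Kiefer optimal. Every treatment occurs in $d$, so $b\ge t/k$ is large.

Compare $d$ with the design obtained by going through $d_0$ repeatedly. Lemma 2 gives $\operatorname{tr}C_d\ge b\bar q-K/b$. Since $q_s$ takes finitely many values, every block of $d$ has $q_s=\bar q$, and $\operatorname{tr}(U_d-C_d)\le K/b$.

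As $C_d$ is completely symmetric, every diagonal entry of $U_d$ is at most $b\bar q/t+K/b$. By (b), and because $1/b\le kb/t$, no treatment occurs more than $K_1b/t$ times. The largest eigenvalue of $Z'Z$ is therefore at most $4mK_1b/t$.

If $X'Z\ne0$, then by (2) it has an entry of absolute value at least $1/m$. Then (1) gives

$$K/b\ge\operatorname{tr}(X'\operatorname{pr}_{(Z)}X)\ge t/(4m^3K_1b),$$

which is false for large $t$. □

PROOF OF PROPOSITION 5. For necessity, sum the color vectors over the pairs $(x,y)$ with $x$ fixed, and over the pairs with $x<y$. For sufficiency, suppose that $t$ satisfies (C2) and (C3) and exceeds the size of every pattern by at least 2.

*Step 1: a solution with signed multiplicities.* Put $L=\mathbb Z^\Sigma/\langle\mathcal B\rangle_0$, and let $\gamma=\gamma^*$ be the common class of the members of $\mathcal B$. Let $\Gamma$ be the group of functions $H$ from ordered pairs of distinct points to $L$ such that $H(y,x)=H(x,y)^*$. Each copy of a pattern defines an element of $\Gamma$.

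We claim that the constant function $\gamma$ is an integer combination of copies. It suffices to show that every homomorphism $\chi:\Gamma\to\mathbb Q/\mathbb Z$ that vanishes on all copies also vanishes on $\gamma$. Write

$$\chi(H)=\sum_{x<y}G(x,y)\big(H(x,y)\big),\qquad G(x,y)\in\operatorname{Hom}(L,\mathbb Q/\mathbb Z),$$

and put $G(y,x)=G(x,y)^*$, where $*$ acts on homomorphisms by composition.

Take distinct points $x,x',y,y'$. Place one point of a pattern at $x$ or $x'$, a second at $y$ or $y'$, and the rest at fixed other points. The alternating sum of $\chi$ over these four copies is zero. Since the colors generate $L$, we obtain

$$G(x,y)-G(x',y)=G(x,y')-G(x',y').$$

Thus $G(x,y)-G(x',y)$ does not depend on $y$. It is additive along triples $x,x',x''$, so it equals $\alpha(x)-\alpha(x')$ for some $\alpha$ with $\alpha(1)=0$. Hence $G(x,y)=\alpha(x)+\alpha(y)^*+\eta(y)$ for some $\eta$. The symmetry of $G$ gives $\eta(x)=\eta(y)^*$ for all $x\ne y$, so $\eta$ is constant and $\eta=\eta^*$. Therefore

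$$(7)\qquad \chi(H)=\sum_x\alpha(x)\Big(\sum_{y\ne x}H(x,y)\Big)+\eta\Big(\sum_{x<y}H(x,y)\Big).$$

A vector $z\in\mathbb Z^\Sigma$ with $z+z^*=0$ has the form $z_1-z_1^*$, so $\eta(z)=0$. Thus $\eta(z)$ depends only on $z+z^*$. In particular, the last term of (7) is the same for all copies of one pattern.

Moving one point of a copy from $x$ to 1 now shows that $\alpha(x)$ vanishes on every degree vector. Then (7) shows that $\eta(z)=0$ whenever $z+z^*=e_P$. By (C2), $\alpha(x)$ vanishes on $(t-1)\gamma$. By (C3), $\eta$ vanishes on $\binom t2\gamma$. So $\chi(\gamma)=0$, as claimed. We have obtained an integer combination of copies with every color vector in $\langle\mathcal B\rangle_1$.

*Step 2: nonnegative multiplicities.* Say that a collection has *index* $n$ if each color vector is a sum of $n$ members of $\mathcal B$. The coefficients in (C1) may be taken rational. So we can take all the labelled copies of all the patterns, with suitable positive multiplicities, to get a collection of some index $\kappa$ in which each color vector involves every member of $\mathcal B$.

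Add $M$ copies of this collection to the solution from Step 1. For large $M$ the result is a collection of index $1+M\kappa$. We thus have collections with two coprime indices.

*Step 3: reduction of the index.* This is a version of a finite field construction of Wilson (1974). Take a collection of index $n$ on $\{1,\dots,t\}$. For each unordered pair, split the copies containing it into groups labelled $1,\dots,n$, each with color vector in $\mathcal B$.

Let $p>\max(n,t)$ be prime, let $W=\mathbb F_p(\vartheta)$ have degree $t$ over $\mathbb F_p$, and let $\operatorname{Tr}$ be its trace map. Put $a_x=x\vartheta+x^2$, so that $a_x-a_y=(x-y)(\vartheta+x+y)$.

For fixed $x$, the elements $1/(a_x-a_y)$ are linearly independent over $\mathbb F_p$. Indeed, clearing denominators in a relation gives a polynomial of degree at most $t-2$ with root $\vartheta$. This polynomial is zero, and evaluating it at the distinct points $-x-y$ shows that the relation is trivial.

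Because the trace form is nondegenerate, the linear forms

$$\operatorname{Tr}\{(\xi_x-\xi_y)/(a_x-a_y)\},\qquad x<y,$$

on $W^t$ are then linearly independent. So for each copy we can choose $\xi\in W^t$ such that, on each of its pairs, this form equals the label of its group. Replace the copy by all its lifts

$$x\mapsto(x,\ \zeta+a_x\zeta'+\xi_x),\qquad \zeta,\zeta'\in W,\quad \operatorname{Tr}\zeta'=0 .$$

For $x\ne y$ in the copy, the points $(x,\nu)$ and $(y,\nu')$ lie in exactly one of its lifts if $\operatorname{Tr}\{(\nu-\nu')/(a_x-a_y)\}$ equals that label, and in none otherwise.

Join $(x,\nu)$ to $(y,\nu')$ whenever $x\ne y$ and this trace lies in $\{1,\dots,n\}$. The lifts give each edge of this graph a color vector in $\mathcal B$, and they cover no other pair. The graph is regular of degree $n(t-1)p^{t-1}$, and has $n\binom t2p^{2t-1}$ edges.

*Step 4: decomposition.* Consider all the graphs obtained in Step 3, for all $t$ allowed above. Choose a finite subfamily with the same greatest common divisor of degrees and the same greatest common divisor of numbers of edges.

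For each such $t$ we may use two coprime indices and two different primes. Hence the first divisor divides $t-1$, and the second divides $\binom t2$. For large $t$, Proposition 4 decomposes $K_t$ into these graphs. The union of their collections is a system. □

PROOF OF THEOREM 10. For a sequence with no adjacent self neighbors, cut the cycles of $j\mapsto j+2$ wherever the treatment changes. Let $v$ be the number of cuts, so that $\operatorname{tr}S_2=k-v$, and put $N=\sum n_x^2$. For $w=(z,1-2z,z)$,

$$(8)\qquad q_s(w)=k\{4z^2+(1-2z)^2\}-(2z^2v+N/k).$$

The sequence $s_v$ has $v$ cuts and $N=N_k(v)$. It has no adjacent self neighbors. This is clear for even $k$. For odd $k$, adjacent plots are $(k-1)/2$ steps apart on the cycle, whereas no arc has more than $(k-1)/2$ plots.

Each $q_s(w)$ is convex and is unchanged when $w$ is reversed, so we may minimize over $z$ alone. For a mixture with mean number of cuts $v$, the minimum of (8) is at $z=k/(4k-v)$. Its value is $G(v)$ minus the mean of $N/k$, where $G(v)=k(2k-v)/(4k-v)$. By Lemma 1, the stated design has trace $q^\circ$ per block.

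For the upper bound, note that

$$N_k(v)=\max_{n}\{(2n+1)k-n(n+1)v\},$$

where $n$ ranges over the nonnegative integers. So $\bar N$ is convex. Put $z=k/(4k-v^*)$, which is at most $1/3$. Since $G'(v^*)=-2z^2$, the point $v^*$ minimizes the convex function $2z^2v+\bar N(v)/k$. Let $M$ be this minimum. By (8) and Lemma 1, it suffices to prove that $2z^2v+N/k\ge M$ for every allowed sequence.

The number $N$ is at least the sum of the squared lengths of the pieces into which the cycles are cut. If $k$ is odd, the sequence has at least three treatments. Then $v\in V$ and $N\ge N_k(v)$, as required.

If $k$ is even, a cycle with $v_1\ge2$ cuts contributes at least

$$2z^2v_1+N_{k/2}(v_1)/k=\tfrac12\{2z^2(2v_1)+N_k(2v_1)/k\}\ge M/2 .$$

A cycle cannot have exactly one cut. A cycle with no cut contributes $(k/2)^2/k$. This is at least the bound for $v_1=2$, because

$$(k/2)^2-N_{k/2}(2)=2\lfloor k^2/16\rfloor\ge4k/9\ge4z^2k .$$

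Adding the contributions of the two cycles completes the proof. □

## REFERENCES

AI, M., GE, G. and CHAN, L.-Y. (2007). Circular neighbor-balanced designs universally optimal for total effects. *Sci. China Ser. A* **50** 821–828.

AI, M., YU, Y. and HE, S. (2009). Optimality of circular neighbor-balanced designs for total effects with autoregressive correlated observations. *J. Statist. Plann. Inference* **139** 2293–2304.

BAILEY, R. A., CAMERON, P. J., FILIPIAK, K., KUNERT, J. and MARKIEWICZ, A. (2017). On optimality and construction of circular repeated-measurements designs. *Statist. Sinica* **27** 1–22.

BAILEY, R. A. and DRUILHET, P. (2004). Optimality of neighbor-balanced designs for total effects. *Ann. Statist.* **32** 1650–1661.

DRAGANOVA, A., MUTOH, Y. and WILSON, R. M. (2008). More on decompositions of edge-colored complete graphs. *Discrete Math.* **308** 2926–2943.

DRUILHET, P. and TINSSON, W. (2012). Efficient circular neighbour designs for spatial interference model. *J. Statist. Plann. Inference* **142** 1161–1169.

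KIEFER, J. (1975). Construction and optimality of generalized Youden designs. In *A Survey of Statistical Design and Linear Models* (J. N. Srivastava, ed.) 333–353. North-Holland, Amsterdam.

KONG, X., ZHANG, X. and ZHENG, W. (2022). Circular designs for total effects under interference models. arXiv:2206.00521.

KUNERT, J. and MARTIN, R. J. (2000). On the determination of optimal designs for an interference model. *Ann. Statist.* **28** 1728–1742.

KUSHNER, H. B. (1997). Optimal repeated measurements designs: The linear optimality equations. *Ann. Statist.* **25** 2328–2344.

LAMKEN, E. R. and WILSON, R. M. (2000). Decompositions of edge-colored complete graphs. *J. Combin. Theory Ser. A* **89** 149–200.

MENDELSOHN, N. S. (1971). A natural generalization of Steiner triple systems. In *Computers in Number Theory* 323–338. Academic Press, London.

WILSON, R. M. (1974). Constructions and uses of pairwise balanced designs. *Math. Centre Tracts* **55** 18–41.

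WILSON, R. M. (1976). Decompositions of complete graphs into subgraphs isomorphic to a given graph. *Congr. Numer.* **15** 647–659.
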